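\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.2cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{assu}{Assumption}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\title[The largest fragment: concentration and fluctuations]{Concentration and fluctuations of the largest fragment in general self-similar fragmentations of positive index}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary: 60J80, 60G70, 60G51.}
\keywords{Fragmentation process, spine, exponential functional, Gumbel law}

\begin{document}

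\begin{abstract}
Let $e^{-m_t}$ be the size of the largest fragment at time $t$ in a self-similar fragmentation of index $\alpha>0$. For every supercritical non-lattice fragmentation we find an explicit function $g$ such that $m_t-g(t)\to0$ almost surely on survival, and we prove the corresponding statement in the lattice case. Erosion and loss of mass are allowed, and no regular variation or moment condition is imposed. This extends a theorem of Dyszewski, Johnston, Palau and Prochno. We then determine the fluctuations. For a conservative process whose tagged fragment has finite mean and is spread out, $m_t$ has a Gumbel limit law and the largest fragments converge to a Poisson process. Loss of mass adds a random shift. If either of the two conditions is dropped, there may be no limit law at all. The proofs rest on time reversal and on the log-concavity of the tail of the exponential functional of an arbitrary subordinator.
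\end{abstract}

\maketitle

\section{Introduction}

A fragmentation process describes an object that breaks repeatedly into pieces which then evolve independently. When larger pieces break faster, the sizes even out over time. The size of the largest piece tells us how long we must wait until all the material is finer than a prescribed grade. This article determines that size for all such self-similar processes with supercritical branching, and finds its fluctuations for a large class of them.

\subsection{Self-similar fragmentation processes}

We use the framework of Bertoin \cite{Bssf,Bbook}. The process $X(t)=(X_1(t),X_2(t),\ldots)$ starts from $(1,0,\ldots)$ and takes values in
\[
\mathcal P_{\rm m}=\Big\{\mathbf s=(s_1,s_2,\ldots): s_1\ge s_2\ge\cdots\ge0,\ \sum_i s_i\le1\Big\}.
\]
Its law is determined by an index $\alpha$, an erosion coefficient $c\ge0$, and a dislocation measure $\nu$ on $\mathcal P_{\rm m}$ with
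\[
\nu(\{(1,0,\ldots)\})=0,\qquad \int(1-s_1)\,\nu(\dd\mathbf s)<\infty .
\]
A fragment of size $x$ is replaced by pieces of sizes $xs_1,xs_2,\ldots$ at rate $x^\alpha\nu(\dd\mathbf s)$, and it erodes at speed $cx^{1+\alpha}$. Throughout, $\alpha>0$. The process is \textbf{conservative} if $c=0$, $\nu\neq0$ and $\sum_is_i=1$ for $\nu$-almost every $\mathbf s$.

For $q>0$ put
\[
\kappa(q)=cq+\int\Big(1-\sum_i s_i^q\Big)\nu(\dd\mathbf s)\in[-\infty,\infty),
\qquad p=\inf\{q>0:\kappa(q)\ge0\}\in[0,1].
\]
Our only standing assumption is that the process is \textbf{supercritical}, meaning that $p>0$. Equivalently, in the process with index zero a fragment has on average more than one descendant after one unit of time. A conservative process has $p=1$. \textbf{Survival} is the event that $X_1(t)>0$ for all $t$.

The process is \textbf{lattice} if $c=0$ and, for some $a>0$, all the nonzero entries of $\nu$-almost every $\mathbf s$ lie in $\{e^{-a},e^{-2a},\ldots\}$. The largest such $a$ is the span. We put $\GG=a\mathbb Z$ in the lattice case and $\GG=\mathbb R$ otherwise.

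\subsection{Earlier work on the size of the largest fragment}

Write $X_1(t)=e^{-m_t}$. For conservative processes satisfying
\begin{equation}\label{eq:entropy}
\int\sum_i s_i\log(1/s_i)\,\nu(\dd\mathbf s)<\infty,
\end{equation}
Bertoin \cite{Bjems} proved that $m_t\sim\alpha^{-1}\log t$ almost surely. Dyszewski, Gantert, Johnston, Prochno and Schmid \cite{DGJPS} studied the lattice model in which each fragment splits into $k$ equal parts. They confined $m_t$ to two consecutive lattice points, and obtained Poisson and Gumbel limits for the last splitting times of each generation.

The sharpest general result we know of is due to Dyszewski, Johnston, Palau and Prochno \cite{DJPP}. They consider conservative non-lattice processes with
\begin{equation}\label{eq:crumbling}
\nu(1-s_1>\delta)=\delta^{-\theta}\ell(1/\delta),
\end{equation}
where $\ell$ is slowly varying and $\theta\in[0,1)$. When $\theta=0$ and $\nu$ is infinite they impose a further condition on $\ell$. They prove that, almost surely,
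\[
m_t=\alpha^{-1}\big[\log t-(1-\theta)\log\log t+h(t)\big]+o(1),
\]
for a deterministic $h(t)=o(\log\log t)$ which they identify. Their theorem leaves aside $\theta=1$, lattice measures, measures without regular variation, and loss of mass. It does not describe the $o(1)$ term.

\subsection{Main results}

By monotone convergence, $\kappa(p)\ge0$. Hence $q\mapsto\kappa(p+q)$ is the Laplace exponent of a subordinator $\xi$ with killing rate $\kappa(p)$, drift $c$, and nonzero L\'evy measure $\Lambda$ given by
\[
\int f\,\dd\Lambda=\int\sum_{i:s_i>0} s_i^pf(-\log s_i)\,\nu(\dd\mathbf s).
\]
We set $\xi=\infty$ after killing. The Laplace exponent of $\alpha\xi$ is $\phi(q)=\kappa(p+\alpha q)$. Define
\begin{equation}\label{eq:H}
H(q)=\int_0^q\Big(1-\frac{u\phi'(u)}{\phi(u)}\Big)\dd u .
\end{equation}
This is an increasing bijection of $[0,\infty)$; see Section \ref{sec:tail}. Our first result removes all the hypotheses of \cite{DJPP}.

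\begin{thmalpha}\label{thm:A}
Consider any supercritical self-similar fragmentation of index $\alpha>0$. Let
\[
g(t)=\frac1\alpha\log\frac{t\,\phi(q)}{q},\qquad\text{where $q$ solves } H(q)=\frac p\alpha\log t .
\]
The following holds almost surely on survival. In the non-lattice case,
\[
\lim_{t\to\infty}(m_t-g(t))=0 .
\]
In the lattice case with span $a$, for every $\eps>0$ and all large $t$,
\[
a\lceil (g(t)-\eps)/a\rceil\le m_t\le a\lceil (g(t)+\eps)/a\rceil .
\]
\end{thmalpha}

Under regular variation, one formula covers every case.

\begin{cor}\label{cor:RV}
If $\Psi(q)=cq+\int(1-s_1^q)\nu(\dd\mathbf s)$ is regularly varying at infinity with index $\theta\in[0,1]$, then, with $0\log0=0$,
\[
g(t)=\frac1\alpha\Big[\log t-\log\log t+\log\Psi(\log t)+\log\alpha+(1-\theta)\log\frac{1-\theta}{p}\Big]+o(1).
\]
\end{cor}

If $c=0$ and \eqref{eq:crumbling} holds, Karamata's Tauberian theorem \cite{BGT} gives
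\[
\Psi(q)\sim\Gamma(1-\theta)q^\theta\ell(q)\quad(\theta<1),\qquad\qquad
\Psi(q)\sim q\int_q^\infty\frac{\ell(u)}u\,\dd u\quad(\theta=1).
\]
Taking $p=1$ and $\theta<1$ recovers the theorem of \cite{DJPP}, with no extra condition at $\theta=0$. For $\theta=1$ and $\ell(x)\sim(\log x)^{-2}$ we find $\alpha g(t)=\log t-\log\log\log t+\log\alpha+o(1)$.

We turn to the fluctuations, for which some hypotheses are needed.

\begin{assu}\label{assu}\leavevmode
\begin{enumerate}
\item $\kappa(p)=0$ and $\mu:=c+\int x\,\Lambda(\dd x)<\infty$.
\item $\xi$ is spread out: its potential measure $\int_0^\infty\PP(\xi_s\in\cdot)\,\dd s$ is not singular with respect to Lebesgue measure.
\item Either $c=0$ or $\nu$ is infinite.
\end{enumerate}
\end{assu}

When $\kappa(p)=0$, the sum $\sum_iX_i(t)^p$ is a nonnegative martingale, whose limit we call $W$. For a conservative process, $W=1$, part (1) is Bertoin's condition \eqref{eq:entropy}, and part (3) is automatic. Put
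\begin{equation}\label{eq:I}
I=\int_0^\infty e^{-\alpha\xi_s}\,\dd s,\qquad F(y)=\PP(I>y).
\end{equation}

\begin{thmalpha}\label{thm:B}
Consider a supercritical self-similar fragmentation of index $\alpha>0$ satisfying Assumption \ref{assu}. For large $t$ define $y_t$, $q_t$ and $b_t$ by
\begin{equation}\label{eq:yt}
(t/y_t)^{p/\alpha}F(y_t)=\alpha\mu y_t,\qquad \frac{q_t}{\phi(q_t)}=y_t,\qquad b_t=\frac1\alpha\log\frac t{y_t}.
\end{equation}
Then the point process
\[
\Xi_t=\sum_{i:X_i(t)>0}\delta_{\alpha q_t(b_t+\log X_i(t))}
\]
converges in law, for the vague topology on $(-\infty,\infty]$, to a Poisson process with random intensity $We^{-x}\dd x$. In particular
\[
\lim_{t\to\infty}\PP\big(\alpha q_t(b_t-m_t)\le x\big)=\EE\big[\exp(-We^{-x})\big],\qquad x\in\mathbb R .
\]
Moreover, $m_t=b_t+O(\log\log t/\log t)$ almost surely on $\{W>0\}$.
\end{thmalpha}

In the setting of Corollary \ref{cor:RV} with $\theta<1$, the scale is $\alpha q_t\sim p\log t/(1-\theta)$. So in the conservative case $(b_t-m_t)\log t/(1-\theta)$ converges to the standard Gumbel law.

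The next theorem, which drives both proofs, makes the centring explicit: in \eqref{eq:yt} one may replace $F$ by either of the equivalents below.

\begin{thmalpha}\label{thm:C}
Let $\eta$ be any subordinator, possibly killed, with nonzero L\'evy measure and Laplace exponent $\phi$. Let $F(y)=\PP(\int_0^\infty e^{-\eta_s}\dd s>y)$, and define $H$ by \eqref{eq:H}.
\begin{enumerate}
\item The function $F$ is log-concave.
\item Suppose that $\eta$ has zero drift or infinite L\'evy measure. Let $q\to\infty$, and put $y=q/\phi(q)$ and $n=\lfloor q\rfloor$. Then, for a constant $C_\phi\in(0,\infty)$,
\begin{equation}\label{eq:tail}
F(y)\sim\frac{n!\;y^{-n}}{\phi(1)\cdots\phi(n)\sqrt{2\pi nH'(n)}}\sim\frac{C_\phi\, e^{-H(q)}}{\sqrt{\phi(q)-q\phi'(q)}},
\end{equation}
and, locally uniformly in $x\in\mathbb R$,
\begin{equation}\label{eq:ratio}
F(ye^{x/q})/F(y)\to e^{-x}.
\end{equation}
\end{enumerate}
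\end{thmalpha}

Haas \cite{Haas} and Minchev and Savov \cite{MS} obtained the asymptotics of $F$, and also of its density, under the condition $\limsup_{q\to\infty}q\phi'(q)/\phi(q)<1$. That condition fails when $\theta=1$. Haas and Rivero \cite{HR} proved that $F$ is in the Gumbel domain of attraction under conditions of the same kind. They also showed that positive drift with finite L\'evy measure gives the Weibull domain. By \eqref{eq:ratio}, every other case is in the Gumbel domain.

\subsection{Overview}

Section \ref{sec:further} discusses the hypotheses and outlines the proofs. Section \ref{sec:tail} proves Theorem \ref{thm:C}. Section \ref{sec:spine} relates the fragmentation to the variable $I$. Theorem \ref{thm:A} is proved in Section \ref{sec:A}. Section \ref{sec:moments} contains first and second moment estimates, from which Theorem \ref{thm:B} is deduced in Section \ref{sec:B}. The appendix contains two counterexamples. The letter $C$ denotes a finite positive constant that may change from line to line.

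\section{Further discussion and proof ideas}\label{sec:further}

\subsection{Discussion of the technical conditions}

Part (2) of Assumption \ref{assu} holds if $c>0$, or if $\Lambda$ has an absolutely continuous component. It also holds under \eqref{eq:crumbling} whenever $\theta\in(0,1]$. Indeed, $\Lambda((1/(2u),1/u])$ then grows at least like a power of $u$, so $\xi_1$ has an integrable characteristic function.

One might hope for a limit law under all the hypotheses of \cite{DJPP}. This is false, and neither of the first two parts of Assumption \ref{assu} can simply be deleted.

\begin{proposition}\label{prop:counter}
For each $\alpha>0$ there are two conservative non-lattice fragmentations with finite dislocation measure and the following properties. The first satisfies part (1) of Assumption \ref{assu}, and the second satisfies part (2). For neither of them are there functions $a_t>0$ and $b_t$ such that $(m_t-b_t)/a_t$ converges in law to a non-degenerate limit.
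\end{proposition}

We do not treat the fluctuations when $c>0$ and $\nu$ is finite, where $F$ is in the Weibull domain. Nor do we discuss when $W$ is non-degenerate for non-conservative processes; see \cite{BG} for sufficient conditions.

As a check on Theorem \ref{thm:B}, take $\alpha=1$ and uniform binary splitting at rate one. The fragments are then the spacings of a Poisson process of intensity $t$ on $[0,1]$. Here $\phi(q)=q/(q+2)$, $\mu=1/2$ and $F(y)\sim y^2e^{-y}/2$, so $y_t=\log t+o(1)$. We recover L\'evy's Gumbel law for $tX_1(t)-\log t$ \cite{Levy}. By Devroye's law of the iterated logarithm \cite{Devroye}, the almost sure rate in Theorem \ref{thm:B} is attained in this example.

\subsection{Proof outline}

As in \cite{Bjems,DJPP}, we follow a tagged fragment, or spine. We also keep the plan of \cite{DJPP} for the almost sure result: a first moment gives one bound, and many independent fragments give the other. What changes is the estimate for the spine. Instead of optimising over its paths, we reverse time. This shows that the time the spine needs to become smaller than $e^{-h}$ has the law of
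\[
e^{\alpha h}\,e^{-\alpha O_h}\int_0^{\tau_h}e^{-\alpha\xi_s}\dd s,
\]
where $\tau_h$ is the passage time of $\xi$ over $h$ and $O_h$ is the undershoot. The integral is essentially $I$, and it is almost independent of $O_h$. A crude bound on the law of $O_h$ gives Theorem \ref{thm:A}, and a sharp bound gives the first moment needed for Theorem \ref{thm:B}.

The limit is Poisson because at every dislocation all pieces but one have at most half the size of their parent. Two exceptionally large fragments are therefore unlikely to be close relatives.

\section{Tails of exponential functionals}\label{sec:tail}

In this section $\eta$, $\phi$ and $F$ are as in Theorem \ref{thm:C}, and $I=\int_0^\infty e^{-\eta_s}\dd s$. Later we take $\eta=\alpha\xi$. Let $\Pi$ be the L\'evy measure of $\eta$, viewed on $(0,\infty]$ with the killing rate as an atom at $\infty$. We use the moment formula \cite{CPY,BY}
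\begin{equation}\label{eq:moments}
M_n:=\EE[I^n]=\frac{n!}{\phi(1)\cdots\phi(n)},\qquad n\ge1 .
\end{equation}

\subsection{Log-concavity}

The fixed point equation for the hazard rate used below is also the starting point of \cite{HR,Haas}. We exploit its monotonicity.

\begin{proof}[Proof of Theorem \ref{thm:C}(1)]
Suppose first that $\eta$ has no drift and that $\Pi$ has finite mass $\lambda$. Decomposing at the first jump gives
\begin{equation}\label{eq:perp}
I\overset{d}{=}\mathbf e+e^{-\Theta}I,
\end{equation}
where the variables on the right are independent, $\mathbf e$ is exponential with rate $\lambda$, and $\Theta$ has law $\Pi/\lambda$. Iterating \eqref{eq:perp} shows that it has only one solution among laws on $[0,\infty)$. In terms of tails, it says that $F$ is absolutely continuous, $F(0)=1$, and
\[
-F'(y)=\int\big(F(y)-F(ye^x)\big)\Pi(\dd x).
\]
So the hazard rate $r=-F'/F$ is a fixed point of the map
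\[
(\mathcal Tr)(y)=\int\Big(1-\exp\Big\{-y\int_1^{e^x}r(yu)\,\dd u\Big\}\Big)\Pi(\dd x),\qquad y>0 .
\]
On nonnegative functions, $\mathcal T$ preserves order and is bounded by $\lambda$. It also sends nondecreasing functions to nondecreasing functions.

Put $r_0\equiv\lambda$ and $r_{k+1}=\mathcal Tr_k$. By induction, each $r_k$ is nondecreasing and $r\le r_{k+1}\le r_k$. The limit $r_\infty$ is nondecreasing and satisfies $r_\infty\ge r$, so $\int_y^\infty r_\infty=\infty$. By dominated convergence, $r_\infty=\mathcal Tr_\infty$. Hence $\exp(-\int_0^yr_\infty)$ is the tail of a solution of \eqref{eq:perp}, and so it equals $F(y)$. Thus $F$ is log-concave.

In general, $\phi_k=k(1-e^{-\phi/k})$ is the Laplace exponent of a subordinator of the type just treated, and $\phi_k\to\phi$. By \eqref{eq:moments}, the moments of the corresponding functionals converge to those of $I$. These determine the law of $I$, since $M_n\le n!\,\phi(1)^{-n}$. So the functionals converge in law, and log-concavity of the tail passes to the limit.
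\end{proof}

The right endpoint of the law of $I$ is $y_*=\lim_nM_n^{1/n}=\lim_{q\to\infty}q/\phi(q)$, which is the reciprocal of the drift. Since $\eta$ has jumps, $I<y_*$ almost surely. Therefore $I$ has no atoms, and
\[
J=-\log F
\]
is convex and continuous on $[0,y_*)$, with $J(0)=0$ and $J(y_*-)=\infty$. For $h>0$ let $Y(h)$ be the solution of $J(y)=h$. Convexity gives
\begin{equation}\label{eq:convex}
J(\lambda y)\ge\lambda J(y),\qquad Y(h)\le Y(\lambda h)\le\lambda Y(h)\qquad(\lambda\ge1).
\end{equation}
In particular $y=O(J(y))$ as $y\uparrow y_*$.

\subsection{Exact asymptotics}

Define
\[
R(q)=\phi(q)-q\phi'(q)=\int\big(1-e^{-qx}(1+qx)\big)\Pi(\dd x),\qquad w(q)=\log\frac q{\phi(q)} .
\]
The function $R$ is positive and increases to the total mass of $\Pi$. We have $H'(q)=qw'(q)=R(q)/\phi(q)\in(0,1]$. Since $\phi(q)=O(q)$, it follows that $H(\infty)=\infty$. The inequality $1-e^{-x}(1+x)\ge x^2e^{-x}/2$ gives $0\le qR'\le2R$. Also $0\le q\phi'\le\phi$. Taking the logarithmic derivative of $w'=R/(q\phi)$, we get
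\begin{equation}\label{eq:w2}
|w''(q)|\le 2w'(q)/q\le2/q^2 .
\end{equation}
Under the hypothesis of Theorem \ref{thm:C}(2), one of the increasing functions $q/\phi(q)$ and $R(q)$ is unbounded. Hence
\begin{equation}\label{eq:v}
v(q):=q^2w'(q)=qH'(q)=\frac{q}{\phi(q)}R(q)\longrightarrow\infty .
\end{equation}

We now prove a central limit theorem for an exponential tilt of $\log I$, and use log-concavity to make it local. This way of passing from moments to tails is classical; compare \cite{BKR}.

\begin{proof}[Proof of Theorem \ref{thm:C}(2)]
Let $V_n$ have the probability density
\[
f_n(x)=ne^{nx}F(e^x)/M_n,\qquad x\in\mathbb R .
\]
It is log-concave, because $J$ is convex and nondecreasing. Put $\sigma_n^2=w'(n)$. Then $\sigma_n\to0$, and $n\sigma_n\to\infty$ by \eqref{eq:v}.

Fix $s\in\mathbb R$ and put $j=\lfloor s/\sigma_n\rfloor$, so that $j=o(n)$. By \eqref{eq:w2}, $w'\sim\sigma_n^2$ uniformly between $n$ and $n+j$. As $\log M_n=\sum_{k\le n}w(k)$, we obtain
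\[
\EE\big[e^{j(V_n-w(n))}\big]=\frac n{n+j}\,\frac{M_{n+j}}{M_n}\,e^{-jw(n)}
=\frac{n}{n+j}\exp\Big\{(1+o(1))\sigma_n^2\frac{j(j+1)}2\Big\}\longrightarrow e^{s^2/2}.
\]
Moment generating functions are convex, $j\sigma_n\to s$, and $s$ is arbitrary. So the moment generating function of $(V_n-w(n))/\sigma_n$ converges pointwise to $e^{s^2/2}$, and this variable is asymptotically standard Gaussian.

Log-concave densities that converge weakly to a density converge almost everywhere \cite[Proposition 2]{CS}. By concavity of their logarithms, the convergence is locally uniform when the limit is positive. Hence
\begin{equation}\label{eq:llt}
\sigma_nf_n(w(n)+\sigma_nx)\to(2\pi)^{-1/2}e^{-x^2/2}\qquad\text{locally uniformly.}
\end{equation}
Now $\log y=w(q)=w(n)+O(\sigma_n^2)$ and $1/q=o(\sigma_n)$. Evaluating $f_n$ at $\log y$ gives the first equivalence in \eqref{eq:tail}. Comparing its values at $\log y$ and $\log y+x/q$ gives \eqref{eq:ratio}.

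By \eqref{eq:w2}, the errors in the trapezoidal rule for $w$ on the intervals $[k,k+1]$ are summable. Integrating by parts, we find a constant $C_0$ such that
\[
\log M_n=nw(n)-H(n)+\tfrac12w(n)+C_0+o(1).
\]
Also $H(q)-H(n)-n(w(q)-w(n))=\int_n^q(u-n)w'(u)\dd u\to0$. Thus $M_ny^{-n}\sim e^{C_0}\sqrt y\,e^{-H(q)}$. Since $nH'(n)\sim v(q)=yR(q)$, the second equivalence follows.
\end{proof}

\begin{lemma}\label{lem:tools}
Under the hypothesis of Theorem \ref{thm:C}(2), let $y=q/\phi(q)$.
\begin{enumerate}
\item As $q\to\infty$, we have $J(y)\sim H(q)$ and $\log q=o(J(y))$.
\item For large $q$ and all $x\ge-1$, we have $F(ye^{x/q})\le5e^{-x/2}F(y)$.
\item For every $K>0$ there is $u_0>0$ such that $F(ye^{-u})\le u^K+3F(y)$ for all large $q$ and all $u\in(0,u_0]$.
\end{enumerate}
Whether or not that hypothesis holds, $Y(H(q))\sim q/\phi(q)$ as $q\to\infty$.
\end{lemma}

\begin{proof}
By \eqref{eq:v}, $\log q=o(H(q))$. Also $\log R(q)=O(\log q)$, so (1) follows from \eqref{eq:tail}. Part (2) follows from \eqref{eq:ratio} at $x=\pm1$ and the convexity of $x\mapsto J(ye^{x/q})$.

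In (3), if $u\le1/q$ then $F(ye^{-u})\le3F(y)$ by \eqref{eq:ratio}. Otherwise put $q'=1/(2u)$, so that $2q'<q$. For small $u_0$ we have $v\ge1$ on $[q',\infty)$, and then
\[
w(q)-w(q')\ge\int_{q'}^{2q'}s^{-2}\,\dd s=u .
\]
Hence $F(ye^{-u})\le F(q'/\phi(q'))$. By (1), this is at most $(2q')^{-K}=u^K$ if $u_0$ is small.

The last assertion follows from (1) and \eqref{eq:convex} when the hypothesis holds. When it fails, both sides tend to $y_*<\infty$.
\end{proof}

\section{Spines, time reversal and undershoots}\label{sec:spine}

\subsection{The tagged fragment}

The process $X$ is built from the homogeneous fragmentation $X^0$, which has the same $c$ and $\nu$ but index zero. A line of descent with size $\chi^0(s)$ at time $s$ in $X^0$ reaches that state in $X$ at time $\int_0^s\chi^0(u)^{-\alpha}\dd u$. Distinct fragments evolve as independent rescaled copies of the process. This \emph{branching property} holds at fixed times of $X$ or $X^0$, and for the pieces created by a dislocation.

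In $X^0$, minus the logarithm of a size-biased tagged fragment is a subordinator with Laplace exponent $\kappa(1+\cdot)$. Consequently $\EE\sum_iX_i^0(s)^q=e^{-s\kappa(q)}$. For all these facts see \cite{Bssf} and \cite[Chapter 3]{Bbook}.

Weighting the law of that subordinator by the exponential of $1-p$ times its current value turns it into $\xi$. This gives the following many-to-one formula. Let
\[
\rho(t)=\inf\Big\{s:\int_0^se^{\alpha\xi_u}\dd u>t\Big\},
\]
and let $\chi_i(r)$ be the size at time $r\le t$ of the ancestor of the $i$th fragment at time $t$. For nonnegative functionals $f$,
\begin{equation}\label{eq:m21}
\EE\sum_{i:X_i(t)>0}X_i(t)^pf\big(\chi_i(r),r\le t\big)=\EE\big[f\big(e^{-\xi_{\rho(r)}},r\le t\big);\ \xi_{\rho(t)}<\infty\big].
\end{equation}

For $z\ge0$ define
\[
N(t,z)=\#\{i:X_i(t)\ge e^{-z}\},\qquad\tau_z=\inf\{s:\xi_s>z\},\qquad A_z=\int_0^{\tau_z}e^{\alpha(\xi_s-z)}\dd s .
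\]
Note that $N(t,z)\le e^z$. For $t=ye^{\alpha z}$ we have
\begin{equation}\label{eq:incl}
\{A_z>y\}\subseteq\{\xi_{\rho(t)}\le z\}\subseteq\{A_z\ge y\}.
\end{equation}
So \eqref{eq:m21} gives
\begin{equation}\label{eq:first}
\PP(A_z>y)\le\EE N(t,z)=\EE\big[e^{p\xi_{\rho(t)}};\xi_{\rho(t)}\le z\big]\le e^{pz}\PP(A_z\ge y).
\end{equation}

\subsection{Time reversal}

Put $I(s)=\int_0^se^{-\alpha\xi_u}\dd u$. Let $O_z=z-\xi_{\tau_z-}$ be the undershoot, with $\xi_{0-}=0$.

\begin{lemma}\label{lem:reverse}
For each $z\ge0$, the variable $A_z$ has the law of $e^{-\alpha O_z}I(\tau_z)$. In particular $\PP(A_z\ge y)\le F(y)$.
\end{lemma}

\begin{proof}
Let $\delta=2^{-n}$, and let $T$ be the largest multiple of $\delta$ with $\xi_T\le z$. On the event $\xi_{k\delta}<\infty$, replace the path on $[0,k\delta]$ by $s\mapsto\xi_{k\delta}-\xi_{(k\delta-s)-}$, and keep the later increments. By the duality lemma \cite[Lemma II.2]{Blevy}, this preserves the law of $\xi$. It also preserves $\xi_{k\delta}$ and the event $\{T=k\delta\}=\{\xi_{k\delta}\le z<\xi_{(k+1)\delta}\}$. Summing over $k$ gives
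\[
\int_0^Te^{\alpha(\xi_s-z)}\dd s\overset d=e^{-\alpha(z-\xi_T)}I(T).
\]
As $n\to\infty$ we have $T\uparrow\tau_z$. Almost surely there is no jump at a dyadic time, so $\xi_T\to\xi_{\tau_z-}$.
\end{proof}

The next lemma separates the two factors. For $z\in\GG$ with $z>0$, put
\[
\Delta=e^{-\alpha z/4},\qquad\mathcal E_z=\{I-I(\tau_{z/2})\ge\Delta\}.
\]
Let $\pi_z^-(B)$ and $\pi_z^+(B)$ be the infimum and supremum of $\PP(O_{z'}\in B)$ over $z'\in\GG\cap[z/2,z]$.

\begin{lemma}\label{lem:decouple}
For large $z$ we have $\PP(\mathcal E_z)\le\exp(-e^{\alpha z/4}/C)$. For $y>\Delta$ and Borel sets $B$,
\begin{align*}
\PP\big(I(\tau_z)>y,\ O_z\in B\big)&\ge\big(F(y+\Delta)-\PP(\mathcal E_z)\big)\,\pi^-_z(B),\\
\PP\big(I(\tau_z)\ge y,\ O_z\in B,\ \mathcal E_z^c\big)&\le F(y-\Delta)\,\pi_z^+(B).
\end{align*}
\end{lemma}

\begin{proof}
By the strong Markov property, $I-I(\tau_{z/2})$ is stochastically smaller than $e^{-\alpha z/2}I$. Thus $\PP(\mathcal E_z)\le F(e^{\alpha z/4})$, and the first claim follows from \eqref{eq:convex}.

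For $y'>0$ let $S=\inf\{s:I(s)>y'\}$. Then $\{I(\tau_{z/2})>y'\}=\{S<\tau_{z/2}\}$. On this event $\xi_S\le z/2$, and $O_z$ is the undershoot of $\xi_{S+\cdot}-\xi_S$ at the level $z-\xi_S$. By the strong Markov property at $S$,
\[
\pi_z^-(B)\le\PP\big(O_z\in B\mid I(\tau_{z/2})>y'\big)\le\pi_z^+(B)
\]
whenever the conditioning event has positive probability. Outside $\mathcal E_z$ we have $I-\Delta<I(\tau_{z/2})\le I(\tau_z)\le I$. Take $y'=y$ for the lower bound and $y'=y-\Delta$ for the upper bound.
\end{proof}

\subsection{Estimates for the undershoot}

\begin{lemma}\label{lem:crude}
For each $\delta>0$ there is $C_\delta$ such that $\PP(O_z\le\delta)\ge e^{-C_\delta z}$ for all large $z\in\GG$.
\end{lemma}

\begin{proof}
Let $\xi^M$ be obtained from $\xi$ by removing the killing and all jumps larger than $M$. Choose $M$ large, as follows. In the lattice case, $\xi^M$ should have the same span as $\xi$. In the non-lattice case, $\xi^M$ should be non-lattice or have span less than $\delta$. This is possible because the span for a larger $M$ divides the span for a smaller one, so the spans either stabilise or tend to zero.

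Let $U^M$ be the potential measure of $\xi^M$. By the renewal theorem, $U^M([z-\delta,z])$ is bounded away from zero for large $z\in\GG$. By the strong Markov property, it is at most $U^M([0,\delta])$ times the probability that $\xi^M$ has undershoot at most $\delta$ at level $z$. So that probability is bounded away from zero.

By the law of large numbers, $\xi^M$ passes $z$ before time $Cz$ with probability tending to one. Independently, the event that $\xi=\xi^M$ up to time $Cz$ has probability $\exp\{-(\kappa(p)+\Lambda((M,\infty)))Cz\}$.
\end{proof}

For the sharp estimate, let $\omega(\dd x)=c\,\delta_0(\dd x)+\Lambda((x,\infty))\,\dd x$. We write $\omega(\delta)=\omega([0,\delta])=c+\int(x\wedge\delta)\Lambda(\dd x)$.

\begin{lemma}\label{lem:sharp}
Under Assumption \ref{assu}, as $z\to\infty$, uniformly in $\delta\in(0,1]$,
\[
\PP(O_z\le\delta)=\omega(\delta)/\mu+o\big(\omega(\delta)+1/z\big).
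\]
\end{lemma}

\begin{proof}
Observe $\xi$ at the arrival times of an independent Poisson process of rate one, and let $\mathbf e$ be the first of these. This gives a random walk whose step law $G$ has mean $\mu$. Its renewal measure $\mathcal U=\sum_{n\ge0}G^{*n}$ is $\delta_0$ plus the potential measure of $\xi$. Decomposing at the last observation not exceeding $z$ gives
\[
\PP(O_z\le\delta)=\mathcal U*k(z),\qquad k(z):=\PP(O_z\le\delta,\ \xi_{\mathbf e}>z)\le G((z,\infty)).
\]
The levels $z$ with $O_z\le\delta$ are those in the range of $\xi$ and those in the first $\delta$ units of a jump. So the compensation formula gives
\begin{equation}\label{eq:k}
\int_0^\infty k(z)\,\dd z=\omega(\delta),\qquad\int_K^\infty k(z)\,\dd z\le\omega(\delta)\,G([K-1,\infty)).
\end{equation}

We use Stone's decomposition \cite{Stone}, and recall its construction because we need a moment bound. As $\xi$ is spread out, for some $n$ we can write $G^{*n}=G_1+G_2$, where $G_2\geq0$ and $G_1$ is a nonzero measure with a continuous, compactly supported density. Put $\mathcal V=\sum_{j\ge0}G_2^{*j}$. This measure has mass $1/\|G_1\|$ and a finite first moment. Then
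\[
\mathcal U=\mathcal U_1+\mathcal U_2,\qquad\mathcal U_1=\mathcal U*G_1*\mathcal V,\qquad\mathcal U_2=\sum_{j<n}G^{*j}*\mathcal V .
\]
By the key renewal theorem, $\mathcal U_1$ has a bounded density tending to $1/\mu$. With \eqref{eq:k}, this gives $\mathcal U_1*k(z)=\omega(\delta)(1/\mu+o(1))$ uniformly in $\delta$. The measure $\mathcal U_2$ is finite and has a finite first moment, so
\[
\mathcal U_2*k(z)\le\mathcal U_2([z/2,\infty))+\|\mathcal U_2\|\,G((z/2,\infty))=o(1/z).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:A}}\label{sec:A}

Let $T_h=\sup\{t:X_1(t)\ge e^{-h}\}$, and put $f(h)=e^{\alpha h}Y(ph)$. We shall invert the following statement.

\begin{thm}\label{thm:T}
As $h\to\infty$ in $\GG$, almost surely $\limsup T_h/f(h)\le1$. Almost surely on survival, $T_h/f(h)\to1$.
\end{thm}

For the lower bound we need a supply of independent fragments. We find it in an embedded Galton--Watson process, as is usual for branching random walks.

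\begin{lemma}\label{lem:supply}
Let $0<\eps<p/6$. There are deterministic times $n(h)$ such that the following event has positive probability: for all large $h$, at least $e^{(p-6\eps)h}$ fragments of $X^0(n(h))$ have size in $[e^{-(1-\eps)h},e^{-(1-4\eps)h}]$.
\end{lemma}

\begin{proof}
Observe $X^0$ at integer times. Keep only those children whose size is at least $e^{-M}$ times that of their parent; there are at most $e^M$ of them. Put
\[
\psi(q)=\EE\sum_iX_i^0(1)^q\,1\{X_i^0(1)\ge e^{-M}\}.
\]
As $\kappa(p-\eps)<0\le\kappa(p)$, we can choose $M$ with $\psi(p-\eps)>1\ge\psi(p)$. Then $\psi(p')=1$ for some $p'\in(p-\eps,p]$.

Weighting the kept children by their size to the power $p'$ defines a random walk $(S_k)$ for minus the logarithm of the size. Its steps are bounded and have mean $\mu'>0$. Consider the kept fragments in generation $k$ for which minus the logarithm of the size lies in $D_k=[(1-\eps)\mu'k,(1+\eps)\mu'k]$. By the law of large numbers, for large $k$ their expected number is
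\[
\EE\big[e^{p'S_k};S_k\in D_k\big]\ge\tfrac12e^{(p-2\eps)\mu'k}\ge e^{(p-3\eps)\mu'k}.
\]
Fix such a $k$ and repeat this selection every $k$ generations. We obtain a supercritical Galton--Watson process with bounded offspring. With positive probability, there is $\gamma>0$ such that its $j$th generation has at least $\gamma e^{(p-3\eps)\mu'kj}$ members for every $j$. Take $j=\lfloor(1-2\eps)h/(\mu'k)\rfloor$ and $n(h)=kj$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:T}]
Fix $\delta>0$. Let $\mathbb H=\delta\mathbb N$ in the non-lattice case and $\mathbb H=a\mathbb N$ in the lattice case. Since $T_h$ is nondecreasing and $f(h+\delta)/f(h)\to e^{\alpha\delta}$, passing from $\mathbb H$ to $\GG$ costs at most a factor $e^{\alpha\delta}$.

\emph{Upper bound.} Let $t=e^{\alpha h}Y((p+\delta)h)$. By \eqref{eq:first} and Lemma \ref{lem:reverse},
\[
\PP(T_h>t)\le\EE N(t,h)\le e^{-\delta h}.
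\]
By \eqref{eq:convex}, $t\le(1+\delta/p)f(h)$. The Borel--Cantelli lemma along $\mathbb H$ gives $\limsup T_h/f(h)\le e^{\alpha\delta}(1+\delta/p)$, and $\delta$ is arbitrary.

\emph{Lower bound.} Fix $\gamma\in(0,p)$, and take $\eps>0$ with $(10+4C_\delta)\eps\le\gamma/2$, where $C_\delta$ comes from Lemma \ref{lem:crude}. Put
\[
y=Y((p-\gamma)h),\qquad t=e^{\alpha h}e^{-2\alpha\delta}y .
\]
Let $h\in\mathbb H$ be large, and let $z\in\GG\cap[\eps h,4\eps h]$. Then $y-\Delta\ge e^{-\alpha\delta}y$. We apply Lemmas \ref{lem:reverse}, \ref{lem:decouple} and \ref{lem:crude} to get
\[
\PP(A_z>e^{-2\alpha\delta}y)\ge\PP\big(I(\tau_z)>y-\Delta,\ O_z\le\delta\big)\ge\tfrac12e^{-(p-\gamma)h-C_\delta z}.
\]
A fragment of size $e^{z-h}$ has at most $e^z$ descendants of size at least $e^{-h}$ at any one time. By \eqref{eq:first} and scaling, the probability that it has such a descendant $t$ units of time later is therefore at least
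\[
e^{-z}\,\PP(A_z>e^{-2\alpha\delta}y)\ge\tfrac12\exp\{-(p-\gamma)h-4(1+C_\delta)\eps h\}.
\]
If this happens for any one fragment, then $T_h\ge t$, whatever the time at which that fragment appears in $X$.

Let $\mathcal G_h$ be the event that $X^0(n(h))$ contains the fragments described in Lemma \ref{lem:supply}. By the branching property,
\[
\PP(\mathcal G_h,\ T_h<t)\le\exp(-\tfrac12e^{\gamma h/2}).
\]
This is summable over $\mathbb H$. Together with \eqref{eq:convex}, it shows that
\[
L:=\liminf_{h\to\infty,\,h\in\GG}T_h/f(h)\ \ge\ \beta:=e^{-3\alpha\delta}(1-\gamma/p)
\]
with positive probability.

Finally, let $(\mathcal F_t)$ be the natural filtration of the fragmentation. Suppose that a fragment of size $e^{-x}$ is present at time $t$. Then $T_h\ge e^{\alpha x}T'_{h-x}$ for $h\geq x$, where $T'$ is a copy of $T$ independent of $\mathcal F_t$. Since $e^{\alpha x}f(h-x)\sim f(h)$, we get
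\[
\PP(L\ge\beta\mid\mathcal F_t)\ge\PP(L\ge\beta)\,1\{X_1(t)>0\}.
\]
By L\'evy's zero--one law, $L\ge\beta$ almost surely on survival. Let $\delta$ and $\gamma$ tend to zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
The function $f$ is continuous and satisfies $f(h+\eps)\ge e^{\alpha\eps}f(h)$. By Theorem \ref{thm:T}, almost surely on survival the following holds for all large $t$ and all $h\in\GG$:
\[
h\ge f^{-1}(t)+\eps\ \Rightarrow\ m_t\le h,\qquad\qquad h\le f^{-1}(t)-\eps\ \Rightarrow\ m_t>h .
\]
This proves both assertions with $f^{-1}$ in place of $g$. By \eqref{eq:convex}, $f^{-1}(t)\sim\alpha^{-1}\log t$, and hence
\[
\alpha f^{-1}(t)=\log t-\log Y\big(pf^{-1}(t)\big)=\log t-\log Y\big(\tfrac p\alpha\log t\big)+o(1).
\]
By the last assertion of Lemma \ref{lem:tools}, the right side is $\alpha g(t)+o(1)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:RV}]
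For $q\ge1$ we have $\sum_{i\ge2}s_i^q\le2^{1-q}(1-s_1)$. So $\phi(q)\sim\Psi(\alpha q)$. By the monotone density theorem \cite[Theorem 1.7.2]{BGT}, $H'(q)\to1-\theta$. Let $H(q)=h\to\infty$.

If $\theta<1$, then $q\sim h/(1-\theta)$, so $q/\phi(q)\sim(1-\theta)^{\theta-1}h/\phi(h)$. If $\theta=1$, then $q\ge h$ and, for every $K>1$,
\[
0\le w(q)-w(h)=\int_h^q\frac{H'(u)}u\dd u\le\sup_{u\ge h}H'(u)\,\log K+\frac1K .
\]
So $q/\phi(q)\sim h/\phi(h)$. In both cases, substitute $h=(p/\alpha)\log t$ and $\phi(h)\sim p^\theta\Psi(\log t)$.
\end{proof}

\section{Expected numbers of large fragments and absence of clustering}\label{sec:moments}

Assumption \ref{assu} is in force in this section and the next. If $\nu$ is infinite then so is $\Lambda$. Hence Theorem \ref{thm:C}(2) applies to $\alpha\xi$. Also $\GG=\mathbb R$. Given $y$ close to $y_*$, we let $q$ solve $q/\phi(q)=y$.

\subsection{The first moment}

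\begin{proposition}\label{prop:first}
As $y\uparrow y_*$, uniformly in $z\ge J(y)/8$,
\[
\EE N(ye^{\alpha z},z)\sim\frac{e^{pz}F(y)}{\alpha\mu y}.
\]
\end{proposition}

\begin{proof}
All estimates below are uniform in $z$. By \eqref{eq:convex} and Lemmas \ref{lem:tools}(1) and \ref{lem:decouple},
\[
1/z=O(1/y),\qquad q\Delta\to0,\qquad\PP(\mathcal E_z)=o(F(y)/y).
\]
Since $\xi$ is not killed,
\begin{equation}\label{eq:omega}
\int e^{-\alpha qx}\,\omega(\dd x)=\frac{\phi(q)}{\alpha q}=\frac1{\alpha y}.
\end{equation}
This and the concavity of $\delta\mapsto\omega(\delta)$ give $y\,\omega(x/(\alpha q))\le C(1+x)$ for all $x>0$.

Fix $\eps\in(0,1)$. Partition $[0,\infty)$ into $B_0=[0,\eps/(\alpha q)]$ and $B_j=(j\eps/(\alpha q),(j+1)\eps/(\alpha q)]$, $j\ge1$. Lemma \ref{lem:sharp} gives
\[
y\,\pi_z^\pm(B_j)=y\,\omega(B_j)/\mu+o(1)\qquad\text{for each fixed }j .
\]
It also gives $y\,\pi_z^+(B_j)\le C(1+j)$ for all $j$; for $\delta>1$ use the trivial bound $\PP(O_z\le\delta)\le\omega(\delta)/\omega(1)$.

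By Lemmas \ref{lem:reverse} and \ref{lem:decouple}, and since $q\Delta\to0$, we have for each fixed $K$ and for $y$ near $y_*$,
\begin{align*}
\PP(A_z\ge y)&\le\PP(\mathcal E_z)+\sum_{j\ge0}F\big(ye^{(j-1)\eps/q}\big)\,\pi_z^+(B_j),\\
\PP(A_z>y)&\ge\sum_{j\le K}\Big(F\big(ye^{(j+2)\eps/q}\big)-\PP(\mathcal E_z)\Big)\pi_z^-(B_j).
\end{align*}
Multiply by $y/F(y)$ and apply \eqref{eq:ratio} term by term. By Lemma \ref{lem:tools}(2), the $j$th term is then at most $C(1+j)e^{-j\eps/2}$, so the terms with $j>K$ are uniformly negligible for large $K$. By \eqref{eq:omega},
\[
\frac1\alpha\le y\sum_{j\ge0}e^{-j\eps}\omega(B_j)\le\frac{e^{\eps}}\alpha .
\]
Letting $y\uparrow y_*$, then $K\to\infty$, then $\eps\to0$, we conclude that
\[
\PP(A_z\ge y)\sim\PP(A_z>y)\sim\frac{F(y)}{\alpha\mu y}.
\]

It remains to show that $e^{p\xi_{\rho(t)}}$ may be replaced by $e^{pz}$ in \eqref{eq:first}, where $t=ye^{\alpha z}$. For every $\eps>0$, \eqref{eq:incl}, Lemma \ref{lem:reverse} and \eqref{eq:convex} give
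\[
\PP(\xi_{\rho(t)}\le z-\eps)\le F(ye^{\alpha\eps})\le F(y)^{e^{\alpha\eps}}=o(F(y)/y).\qedhere
\]
\end{proof}

\subsection{A truncated second moment}

\begin{proposition}\label{prop:second}
As $y\uparrow y_*$, uniformly in $J(y)/8\le z\le J(y)/2$,
\[
\PP\big(N(ye^{\alpha z},z)\ge1\big)\sim\EE N(ye^{\alpha z},z).
\]
\end{proposition}

\begin{proof}
Write $t=ye^{\alpha z}$ and $N=N(t,z)$, and fix $\beta\in(1,2^\alpha)$. Call a fragment counted by $N$ \emph{regular} if its ancestral sizes satisfy
\[
r\,\chi(r)^\alpha\le\beta y\qquad\text{for all }r\le t .
\]
Let $N'$ be the number of regular fragments. We show that $\EE(N-N')=o(\EE N)$ and $\EE\binom{N'}2=o(\EE N')$. This suffices, since $\EE N\geq\PP(N\ge1)\ge\EE N'-\EE\binom{N'}2$.

\emph{Step 1: irregular fragments.} Define $\delta$ by $e^{2\alpha\delta}=\beta$. Suppose that $\xi_{\rho(r)}\le z$ and $r>\beta ye^{\alpha\xi_{\rho(r)}}$ for some $r$. Let $x$ be the least multiple of $\delta$ with $x\ge\xi_{\rho(r)}$. By \eqref{eq:incl}, $A_x\ge re^{-\alpha x}>\sqrt\beta\,y$. Hence \eqref{eq:m21}, Lemma \ref{lem:reverse} and \eqref{eq:convex} give
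\[
\EE(N-N')\le e^{pz}(z/\delta+2)F(y)^{\sqrt\beta}.
\]
As $z$ and $y$ are $O(J(y))$, this is $o(\EE N)$ by Proposition \ref{prop:first}.

\emph{Step 2: pairs.} Two regular fragments separate at a dislocation that creates at least two pieces of size at least $e^{-z}$. There are at most $e^z$ such dislocations. At each of them, number the pieces in decreasing order of size. Let $N_j$ and $N'_j$ be the contributions of piece $j$ to $N$ and $N'$. Then $\binom{N'}2$ is at most the sum of $N_i'N_j$ over these dislocations and over $i<j$.

By the branching property, taking expectations allows us to replace $N_j$ by its conditional mean $u_j$, given the time and size at which piece $j$ is created. Regrouping the sum according to the fragment counted by $N_i'$, we obtain
\begin{equation}\label{eq:pairs}
\EE\binom{N'}2\le\EE\sum_{\mathsf v\text{ regular}}b(\mathsf v).
\end{equation}
Here $b(\mathsf v)$ is the sum of the $u_j$ over all pieces of size at least $e^{-z}$ which are detached from the ancestral line of $\mathsf v$ and have index $j\ge2$ in their dislocation.

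Consider such a piece. Suppose that it has size $e^{x-z}$ and is detached at time $r$ from a parent of size $e^{s-z}$. As $j\ge2$, we have $0\le x\le s-\log2$. As $\mathsf v$ is regular, $r\le\beta e^{-\alpha s}t$. By scaling, \eqref{eq:first} and $p\le1$,
\[
u_j\le e^{x}\,\PP\big(A_x\ge y(1-\beta e^{-\alpha s})\big).
\]
The pieces with $s\in(k-1,k]$ are disjoint parts of one ancestor of size at most $e^{k-z}$. So the sum of $e^x$ over them is at most $e^k$. This gives the deterministic bound
\begin{equation}\label{eq:b}
b(\mathsf v)\le\sum_{1\le k\le z+1}e^kP_k,\qquad
P_k:=\sup_{\substack{k-1<s\le k\\0\le x\le s-\log2}}\PP\big(A_x\ge y(1-\beta e^{-\alpha s})\big).
\end{equation}

\emph{Step 3: the bound \eqref{eq:b} tends to zero.} First fix $k$. If $c=0$, then $y\to\infty$ and $P_k\le F(y(1-\beta2^{-\alpha}))\to0$. If $c>0$, then $y_*=1/(\alpha c)$. Since $\xi$ grows at speed at least $c$,
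\[
A_x\le y_*(1-e^{-\alpha x})\le y_*(1-2^\alpha e^{-\alpha s}).
\]
As $\beta<2^\alpha$, it follows that $P_k=0$ for $y$ close to $y_*$.

Next consider large $k$. Write $1-\beta e^{-\alpha(k-1)}=e^{-u}$, so that $u\le Ce^{-\alpha k}$. Lemmas \ref{lem:reverse} and \ref{lem:tools}(3), with $K=3/\alpha$, give
\[
P_k\le F(ye^{-u})\le e^{-2k}+3F(y)
\]
for all $k\ge k_0$ and all $y$ near $y_*$. For any $k_1\ge k_0$, the terms of \eqref{eq:b} with $k\ge k_1$ thus add up to at most $Ce^{-k_1}+Ce^zF(y)$. Finally, $e^zF(y)\le F(y)^{1/2}\to0$. So the bound \eqref{eq:b} is $o(1)$, and \eqref{eq:pairs} completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:B}}\label{sec:B}

Call a fragment of size $x$ at time $r>1$ \emph{typical} if
\[
\Big|\frac{\alpha\log(1/x)}{\log r}-1\Big|\le\frac p{16}.
\]
Let $W_r^{\rm typ}$ be the sum of $X_i(r)^p$ over the typical fragments.

\begin{lemma}\label{lem:typical}
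We have $\EE W_r^{\rm typ}\to1$ as $r\to\infty$. Along any deterministic sequence $r_k\uparrow\infty$, $W_{r_k}^{\rm typ}\to W$ almost surely.
\end{lemma}

\begin{proof}
Since $\xi_s/s\to\mu\in(0,\infty)$, we have $\alpha\xi_{\rho(r)}/\log r\to1$ almost surely. The first claim follows from \eqref{eq:m21}.

For $k\ge K$, let $D^K_k$ be the sum of $X_i(r_k)^p$ over the fragments that have an atypical ancestor at one of the times $r_K,\ldots,r_k$. This is a submartingale in $k$. By \eqref{eq:m21}, $\sup_k\EE D_k^K\to0$ as $K\to\infty$. Doob's inequality gives $\sup_{k\ge K}D_k^K\to0$ in probability. Hence $\sum_iX_i(r_k)^p-W_{r_k}^{\rm typ}\to0$ almost surely.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
The equation for $y_t$ reads
\begin{equation}\label{eq:bt}
pb_t=\frac p\alpha\log\frac t{y_t}=J(y_t)+\log(\alpha\mu y_t).
\end{equation}
It has a unique solution. Both $y_t$ and $b_t$ increase with $t$, and $J(y_t)\sim(p/\alpha)\log t$.

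\emph{Step 1: descendants of typical fragments.} Let $y=y(t)$ be any function with $J(y)\sim(p/\alpha)\log t$. Put
\[
h=\frac1\alpha\log\frac ty,\qquad u(t,y)=\frac{e^{ph}F(y)}{\alpha\mu y},\qquad r=t^{1-p/4}.
\]
Proposition \ref{prop:first} with $z=h$ gives $\EE N(t,h)\sim u(t,y)$.

Let $N_i$ be the contribution to $N(t,h)$ of the $i$th fragment at time $r$. Given $\mathcal F_r$, the $N_i$ are independent. For a typical fragment, $N_i$ is distributed as $N(y'e^{\alpha z},z)$, where
\[
z=h+\log X_i(r),\qquad y'=y(1-t^{-p/4}).
\]
By Lemma \ref{lem:tools}(1), $qt^{-p/4}\to0$. So $F(y')\sim F(y)$ by \eqref{eq:ratio}. Moreover, $z/J(y')$ lies between $3/16-o(1)$ and $5/16+o(1)$. Propositions \ref{prop:first} and \ref{prop:second} therefore give, uniformly over typical fragments and with deterministic error bounds,
\begin{equation}\label{eq:local}
\PP(N_i\ge1\mid\mathcal F_r)\sim\EE[N_i\mid\mathcal F_r]\sim X_i(r)^p\,u(t,y).
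\end{equation}

\emph{Step 2: the point process.} For $x\in\mathbb R$ take $y=y_te^{x/q_t}$. Then $N(t,h)=\Xi_t([x,\infty))$, and $u(t,y)\to e^{-x}$ by \eqref{eq:yt} and \eqref{eq:ratio}. By \eqref{eq:local} and Lemma \ref{lem:typical}, the descendants of typical fragments contribute $e^{-x}+o(1)$ to the expectation of $\Xi_t([x,\infty))$. The other fragments thus contribute $o(1)$, and we may discard them.

Let $\Xi_t^{(i)}$ be the part of $\Xi_t$ that descends from the typical fragment $i$. By \eqref{eq:local},
\[
\EE\big[\Xi^{(i)}_t([x,\infty))\,;\ \Xi_t^{(i)}([x,\infty))\ge2\ \big|\ \mathcal F_r\big]=o(X_i(r)^p).
\]
Let $\varphi\ge0$ be a finite linear combination of indicators of half-lines $[x,\infty)$. The last display and \eqref{eq:local} give, uniformly in $i$,
\[
\EE\Big[e^{-\int\varphi\,\dd\Xi_t^{(i)}}\ \Big|\ \mathcal F_r\Big]=1-X_i(r)^p\Big(\int(1-e^{-\varphi(x)})e^{-x}\dd x+o(1)\Big).
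\]
The sizes of typical fragments tend to zero uniformly, and $W_r^{\rm typ}\to W$ in probability. Multiplying over $i$ and taking expectations, we obtain
\[
\EE\Big[e^{-\int\varphi\,\dd\Xi_t}\Big]\longrightarrow\EE\Big[\exp\Big\{-W\int(1-e^{-\varphi(x)})e^{-x}\dd x\Big\}\Big].
\]
This proves the convergence of $\Xi_t$, and hence the limit law of its largest atom $\alpha q_t(b_t-m_t)$.

\emph{Step 3: the almost sure rate.} Define $y^\pm$ by $J(y^\pm)=J(y_t)\pm4\log\log t$, and let $h^\pm=\alpha^{-1}\log(t/y^\pm)$. By \eqref{eq:convex},
\[
h^\pm=b_t+O(\log\log t/\log t),\qquad u(t,y^\pm)\sim(\log t)^{\mp4}.
\]
Take $t=t_k=e^{\sqrt k}$. For large $k$ we have $\PP(m_t\le h^+)\le\EE N(t,h^+)\le2k^{-2}$. For every $\delta>0$ and large $k$, \eqref{eq:local} gives
\[
\PP\big(m_t>h^-,\ W_r^{\rm typ}\ge\delta\big)\le e^{-\delta k^2/2}.
\]
The Borel--Cantelli lemma and Lemma \ref{lem:typical} now give the claimed rate along $(t_k)$, almost surely on $\{W>0\}$. It extends to all $t$, because $m_t$ and $b_t$ are nondecreasing and
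\[
b_{t_{k+1}}-b_{t_k}\le\alpha^{-1}\log(t_{k+1}/t_k)=O(1/\log t_k).\qedhere
\]
\end{proof}

\appendix
\section{Proof of Proposition \ref{prop:counter}}

\subsection{An example that is not spread out}

For $x\in(1/2,1)$ let $\nu_x$ be the unit mass at $(x,1-x,0,\ldots)$. It is conservative and satisfies \eqref{eq:entropy}. It is lattice exactly when $\log(1-x)/\log x$ is rational, which holds on a countable dense set of $x$. For $\beta\in\{1/2,1/3\}$ put $Q_\beta=\beta\delta_0+(1-\beta)\delta_1$.

Suppose that $\nu_x$ is lattice with span $a$, and let $h\in a\mathbb N$. The function $t\mapsto\PP(m_t\le h)$ decreases continuously from $1$ to $0$, so it equals $\beta$ at some time $t_h$. By Theorem \ref{thm:T}, $t_h\sim f(h)$, and $T_{h-a}<t_h<T_{h+a}$ with probability tending to one. Hence the law of $(m_{t_h}-h)/a$ converges to $Q_\beta$.

For fixed $t$, the law of $m_t$ is weakly continuous in $x$. Indeed, the number of fragments is dominated by a Yule process of rate one, and the probability of each finite genealogy is continuous in $x$.

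Let $\mathcal O_{k,\beta}$ be the set of $x$ for which there are $t>k$, $a'>0$ and $b'\in\mathbb R$ such that the law of $(m_t-b')/a'$ is at L\'evy distance less than $1/k$ from $Q_\beta$. We have shown that this set is open and dense. By Baire's theorem, some non-lattice $x$ belongs to $\mathcal O_{k,\beta}$ for all $k$ and both values of $\beta$. For this $x$, the convergence of types theorem shows that a non-degenerate limit of $(m_t-b_t)/a_t$ would be an increasing affine image of both $Q_{1/2}$ and $Q_{1/3}$. This is impossible.

\subsection{An example that is spread out}

Let $n_1<n_2<\cdots$ be integers, to be chosen, and put $x_j=2^{-j-1}/n_j$. Let $U$ be uniform on $(0,1)$. Let $\nu$ be the law of the mass partition consisting of $U/2$, $(1-U)/2$ and, for each $j\ge1$, $n_j$ pieces of size $x_j$. This measure is conservative, and $\Lambda$ has an absolutely continuous component.

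Suppose that $n_1,\ldots,n_{j-1}$ have been chosen. Delete from each dislocation the pieces of relative sizes $x_j,x_{j+1},\ldots$, together with their descendants. What remains is a non-lattice fragmentation whose law does not depend on $n_j,n_{j+1},\ldots$. It loses mass, so its exponent $p_j$ lies in $(0,1)$. Its function $\phi$ tends to $1$, so its function $Y$ satisfies $Y(h)\sim h$. It contains every fragment of $X$ that is larger than $x_j$.

Fix $p'\in(p_j,1)$, and put $h=\log(1/x_j)$ and $t_j=p'he^{\alpha h}$. By Theorem \ref{thm:T} for the reduced process, $\PP(X_1(t_j)>x_j)\to0$ as $n_j\to\infty$.

On the other hand, the first dislocation occurs before $t_j$ with probability tending to one. Each of the $n_j$ pieces of size $x_j$ that it creates is then intact at time $t_j$ with probability at least $\exp(-x_j^\alpha t_j)=x_j^{p'}$, independently of the others. Also $n_jx_j^{p'}\to\infty$.

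We may therefore choose $n_j$ so large that $\PP(X_1(t_j)=x_j)\ge1-1/j$, whatever the later choices. Along the sequence $t_j\to\infty$, the variable $m_{t_j}$ equals a constant with probability tending to one. So any limit law of $(m_t-b_t)/a_t$ is degenerate. \qed

\begin{thebibliography}{99}

\bibitem{BKR} A.~A. Balkema, C.~Kl\"uppelberg and S.~I. Resnick. Densities with Gaussian tails. \emph{Proc. London Math. Soc.}, 66:568--588, 1993.

\bibitem{Blevy} J.~Bertoin. \emph{L\'evy Processes}. Cambridge University Press, 1996.

\bibitem{Bssf} J.~Bertoin. Self-similar fragmentations. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, 38:319--340, 2002.

\bibitem{Bjems} J.~Bertoin. The asymptotic behavior of fragmentation processes. \emph{J. Eur. Math. Soc.}, 5:395--416, 2003.

\bibitem{Bbook} J.~Bertoin. \emph{Random Fragmentation and Coagulation Processes}. Cambridge University Press, 2006.

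\bibitem{BG} J.~Bertoin and A.~Gnedin. Asymptotic laws for nonconservative self-similar fragmentations. \emph{Electron. J. Probab.}, 9:575--593, 2004.

\bibitem{BY} J.~Bertoin and M.~Yor. Exponential functionals of L\'evy processes. \emph{Probab. Surv.}, 2:191--212, 2005.

\bibitem{BGT} N.~H. Bingham, C.~M. Goldie and J.~L. Teugels. \emph{Regular Variation}. Cambridge University Press, 1989.

\bibitem{CPY} P.~Carmona, F.~Petit and M.~Yor. On the distribution and asymptotic results for exponential functionals of L\'evy processes. In \emph{Exponential Functionals and Principal Values Related to Brownian Motion}, Bibl. Rev. Mat. Iberoamericana, 1997.

\bibitem{CS} M.~Cule and R.~Samworth. Theoretical properties of the log-concave maximum likelihood estimator of a multidimensional density. \emph{Electron. J. Stat.}, 4:254--270, 2010.

\bibitem{Devroye} L.~Devroye. Laws of the iterated logarithm for order statistics of uniform spacings. \emph{Ann. Probab.}, 9:860--867, 1981.

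\bibitem{DGJPS} P.~Dyszewski, N.~Gantert, S.~G.~G. Johnston, J.~Prochno and D.~Schmid. Sharp concentration for the largest and smallest fragment in a $k$-regular self-similar fragmentation. \emph{Ann. Probab.}, 50:1173--1203, 2022.

\bibitem{DJPP} P.~Dyszewski, S.~G.~G. Johnston, S.~Palau and J.~Prochno. The largest fragment in self-similar fragmentation processes of positive index. arXiv:2409.11795.

\bibitem{Haas} B.~Haas. Precise asymptotics for the density and the upper tail of exponential functionals of subordinators. arXiv:2106.08691.

\bibitem{HR} B.~Haas and V.~Rivero. Quasi-stationary distributions and Yaglom limits of self-similar Markov processes. \emph{Stochastic Process. Appl.}, 122:4054--4095, 2012.

\bibitem{Levy} P.~L\'evy. Sur la division d'un segment par des points choisis au hasard. \emph{C. R. Acad. Sci. Paris}, 208:147--149, 1939.

\bibitem{MS} M.~Minchev and M.~Savov. Asymptotics for densities of exponential functionals of subordinators. arXiv:2104.05381.

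\bibitem{Stone} C.~Stone. On absolutely continuous components and renewal theory. \emph{Ann. Math. Statist.}, 37:271--275, 1966.

\end{thebibliography}

\end{document}
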